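# Nearly Tight Bounds on the Total Coefficient Size of Nullstellensatz Proofs of the Pigeonhole Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Nullstellensatz proofs of the pigeonhole principle with $n+1$ pigeons and $n$ holes require total coefficient size $\Omega(n^2 2^n)$. This raises the base in the bound of Potechin and Zhang from $2/\sqrt e\approx1.21$ to $2$, and it is tight up to a constant factor for the functional principle. We also prove lower bounds for every number $m$ of pigeons, together with nearly matching upper bounds. In particular, the minimum total coefficient size is exponential in $n$ exactly when $m=O(n)$, and it is $\exp(\tilde\Theta(n^{1/3}))$ when $m$ is unrestricted.

## 1 Introduction

A Nullstellensatz proof refutes a system of equations $p_i=0$ by exhibiting an identity $\sum_i p_iq_i=1$. Its total coefficient size is the sum of the absolute values of the coefficients of the $q_i$.

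The classical measures for such proofs are degree and number of monomials. For the pigeonhole principle, degree lower bounds were proved by Beame et al. [BCEIP98] and Razborov [Razb98]. Impagliazzo, Pudlák and Sgall [IPS99] showed how to turn degree lower bounds into size lower bounds. This method stops working beyond about $n^2$ pigeons, where $n$ is the number of holes; see [GGRT26] for a recent account.

More is known for resolution. Raz [Raz04] proved a lower bound that holds for any number $m$ of pigeons, and Razborov [Razb03] obtained the bounds $\exp(\Omega(n/\log^2m))$ and $\exp(\Omega(n^{1/3}))$. Buss and Pitassi [BP97] gave proofs of size $\exp(O(\sqrt{n\log n}))$ for suitably large $m$.

Potechin and Zhang [PZ22] initiated the study of total coefficient size. For $m=n+1$ they proved the lower bound $\Omega(n^{3/4}(2/\sqrt e)^n)$, which is the best we know of, and in [PZ24] they added an upper bound of $2^{O(n)}$. Their experiments suggested that their dual solution has value $\tilde\Theta(2^n)$. Their lower bound proof does not extend to $n+2$ pigeons, and they asked how the answer depends on $m$. They also asked about the effect of the functionality axioms, which forbid a pigeon to occupy two holes.

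**Remark 1.** Bounds on the number of monomials do not imply the lower bounds below, since coefficients can be tiny. Likewise, our upper bounds do not bound the number of monomials.

### 1.1 Our results

Let $\mathrm{TCS}(m,n)$ be the minimum total coefficient size of a Nullstellensatz proof of the pigeonhole principle with $m$ pigeons and $n$ holes. Let $\mathrm{TCS}_{\rm fun}(m,n)$ be the same quantity when the functionality axioms are added.

**Theorem 1.** For all $n\ge2$,
$$\mathrm{TCS}(n+1,n)\ \ge\ \mathrm{TCS}_{\rm fun}(n+1,n)\ \ge\ \frac{n^2\,2^n}{10}.$$

**Theorem 2.** There are constants $c,C>0$ such that for all sufficiently large $n$ and all $m>n$,
$$c\,\frac n{\lambda^2}\ \le\ \ln\mathrm{TCS}(m,n)\ \le\ C\,\frac n{\lambda^2}\,\ln^3(2+\lambda),\qquad\text{where }\lambda=\min\{\ln(2m/n),\ n^{1/3}\}.$$

Thus $\mathrm{TCS}(m,n)=2^{\Omega(n)}$ if and only if $m=O(n)$, and no number of pigeons brings it below $\exp(cn^{1/3})$. The functional principle behaves very differently.

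**Theorem 3.** For all $n\ge2$, $\mathrm{TCS}_{\rm fun}(n+1,n)\le2n^22^n$ and $\mathrm{TCS}_{\rm fun}(2n,n)=O(n^3)$.

Theorems 1 and 3 confirm the growth rate suggested in [PZ22]. They also show that no dual solution supported on assignments that send each pigeon to exactly one hole can improve Theorem 1 by more than a constant factor. For $\mathrm{TCS}(n+1,n)$ itself we do not determine the base of the exponent, which we place between $2$ and $8$.

## 2 Nullstellensatz total coefficient size

We use the conventions of [PZ22], except that $n$ counts holes. The Boolean axioms are free, so we identify polynomials with functions on the Boolean cube. We write $\bar x=1-x$. A *monomial* is a product of literals $x$ or $\bar x$ on distinct variables.

**Definition 1.** The pigeonhole principle has variables $x_{ij}$ for $i\in[m]$ and $j\in[n]$. Its axioms are:

- the *pigeon axioms* $\prod_j\bar x_{ij}=0$;
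- the *hole axioms* $x_{aj}x_{a'j}=0$ for $a\ne a'$.

The functional principle also has the axioms $x_{ij}x_{ij'}=0$ for $j\ne j'$. A *weakening* is a monomial that contains an axiom.

**Definition 2.** Let $T(f)$ be the minimum of $\sum|c_r|$ over all expressions $f=\sum c_r r$ in which each $r$ is a monomial. Let $T_{\rm ax}(f)$ be the same minimum when each $r$ must be a weakening.

For $m>n$ every assignment violates an axiom, so both quantities are norms, and $\mathrm{TCS}(m,n)=T_{\rm ax}(1)$. We will often use
$$T(fg)\le T(f)T(g),\qquad T_{\rm ax}(fg)\le T(f)T_{\rm ax}(g).$$
Adding pigeons or axioms cannot increase $T_{\rm ax}(1)$. Linear programming duality gives the following description, as in [PZ22].

**Proposition 1.** For either principle, $T_{\rm ax}(1)$ is the maximum of $D(1)$ over linear functionals $D$ with $|D(W)|\le1$ for every weakening $W$.

For a set $G$ of pigeons and a set $J$ of holes, we write $\bar x_{G,J}=\prod_{i\in G,\,j\in J}\bar x_{ij}$.

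## 3 Total coefficient size lower bound for $n+1$ pigeons

In this section we prove Theorem 1. We keep the dual solution of [PZ22] and change its analysis. Its value on a weakening turns out to be a combination of permanents, to which we apply the following inequality.

**Lemma 1** (Carlen, Lieb and Loss [CLL06, Theorem 1.1]). Every real $t\times t$ matrix $M$ satisfies
$$\frac{|\operatorname{per}M|}{t!}\le\prod_{i=1}^t\Big(\frac1t\sum_{k=1}^tM_{ik}^2\Big)^{1/2}.$$

We restrict polynomials to the assignments given by maps $\sigma:[n+1]\to[n]$. Weakenings of pigeon axioms and functionality axioms vanish on these assignments. For $f:[n]\to\mathbb R$, let $\mu(f)$ be the average of $f$.

**Definition 3** (dual solution $D$). On the function $\sigma\mapsto\prod_if_i(\sigma(i))$, let $D$ take the value
$$D(f_1,\dots,f_{n+1})=\sum_{S\subsetneq[n+1]}\ \prod_{i\notin S}\mu(f_i)\cdot\mathbb E_\pi\prod_{i\in S}\big(f_i(\pi(i))-\mu(f_i)\big),$$
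where $\pi:S\to[n]$ is a uniformly random injection. This expression is multilinear, so it defines a linear functional.

**Lemma 2.** If $f_k=1$ for some $k$, then $D(f_1,\dots,f_{n+1})=\mathbb E_\pi\prod_{i\ne k}f_i(\pi(i))$, where $\pi:[n+1]\setminus\{k\}\to[n]$ is a uniformly random bijection. In particular, $D(1)=1$.

*Proof.* The terms with $k\in S$ vanish. The other terms are the expansion of $\mathbb E_\pi\prod_{i\ne k}\big(\mu(f_i)+(f_i(\pi(i))-\mu(f_i))\big)$. ∎

**Remark 2.** Both $D$ and the dual solution of [PZ22] have densities that are sums of functions of at most $n$ pigeons. By Lemma 2 and [PZ22, Lemma 1], they agree on all such functions after normalization. Hence they coincide up to scaling.

**Lemma 3.** Every weakening $W$ of a hole axiom satisfies $|D(W)|\le6\sqrt e/(n^22^n)$.

*Proof.* Let the axiom be $x_{aj}x_{a'j}$, and let $O$ be the set of the other $n-1$ pigeons. On our assignments, $W$ is either zero or the product given by $f_a=f_{a'}=\mathbf 1_{\{j\}}$ and $f_i=\mathbf 1_{H_i}$ for $i\in O$, where $H_i\subseteq[n]$.

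By Lemma 2, $D$ vanishes if $f_a=f_{a'}=\mathbf 1_{\{j\}}$ and some other $f_i$ is constant. We may therefore replace each $f_i$ with $i\in O$ by $g_i=\mathbf 1_{H_i}-|H_i|/n$. Then $\mu(g_i)=0$ and $\sum_kg_i(k)^2\le n/4$.

Let $P_k$ be the average of $\prod_{i\in O}g_i(\pi(i))$ over bijections $\pi:O\to[n]\setminus\{k\}$, and let $\bar P=\frac1n\sum_kP_k$. Only three sets $S$ contribute to Definition 3. The set $O$ contributes $\bar P/n^2$, and each of $O\cup\{a\}$ and $O\cup\{a'\}$ contributes $(P_j-\bar P)/n^2$. Thus
$$D(W)=\frac{2P_j-\bar P}{n^2}.$$
Each $P_k$ is a permanent divided by $(n-1)!$, so Lemma 1 gives
$$|P_k|\le\Big(\frac n{4(n-1)}\Big)^{(n-1)/2}\le\sqrt e\,2^{1-n}.\qquad∎$$

*Proof of Theorem 1.* Rescale $D$ and apply Proposition 1, noting that $6\sqrt e<10$. ∎

## 4 Total coefficient size lower bound for any number of pigeons

In this section we prove the lower bound in Theorem 2. By Theorem 3, the dual solution must now use assignments in which a pigeon occupies several holes.

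We start from a truncated inclusion-exclusion sum that satisfies the hole axioms exactly. We show that this sum becomes exponentially small as the monomial restricts more pigeons, and we cut it off once it is small. The weighted count of restricted pigeons is inspired by pseudo-width [Raz04, Razb03]. The truncation is in the spirit of the pseudo-measures of [dRPR23].

### 4.1 Reduction to negated variables

Let $N=\lfloor n/2\rfloor$. A *pattern* is a tuple $B=(B_1,\dots,B_m)$ of subsets of $[N]$. It represents the monomial $\prod_i\prod_{j\in B_i}\bar x_{ij}$.

Given a pattern $B^{00}$, pigeons $a\ne a'$ and a hole $j\notin B^{00}_a\cup B^{00}_{a'}$, form $B^{10},B^{01},B^{11}$ by adding $j$ to the set of $a$, of $a'$, or of both. We call these four patterns a *square*, and write
$$\square F=F(B^{00})-F(B^{10})-F(B^{01})+F(B^{11}).$$

**Lemma 4.** Suppose that a real function $F$ on patterns satisfies:

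1. $F(\emptyset,\dots,\emptyset)=1$;
2. $|F(B)|\le\varepsilon$ whenever some $B_i=[N]$;
3. $|\square F|\le\varepsilon$ for every square.

Then $\mathrm{TCS}(m,n)\ge1/\varepsilon$.

*Proof.* The monomials represented by patterns form a basis, so $F$ defines a linear functional $D_0$ for the principle with $N$ holes. Let $W$ be a weakening with $s$ unnegated variables, and expand each of them as $1-\bar x$. For a pigeon axiom this gives $2^s$ patterns as in condition 2. For a hole axiom it gives $2^{s-2}$ squares. In both cases $|D_0(W)|\le2^s\varepsilon$.

We remove the factor $2^s$ by a random restriction. Independently for each $i\in[m]$ and $j\in[N]$, choose one of $x_{i,2j-1},x_{i,2j}$ uniformly, rename it $x_{ij}$, and set the other to $0$. If $n$ is odd, also set every $x_{in}$ to $0$.

A weakening with $s$ unnegated variables remains nonzero with probability at most $2^{-s}$. If it does, it becomes a weakening for $N$ holes with $s$ unnegated variables. Hence $D(f)=\mathbb E\,D_0(f\text{ restricted})$ satisfies $D(1)=1$ and $|D(W)|\le\varepsilon$ for all weakenings $W$. Apply Proposition 1. ∎

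### 4.2 A truncated inclusion-exclusion sum

Fix integers $k\ge1$ and $H\ge20$ with $Hk^2\le c_0N$, where $c_0$ is a sufficiently small absolute constant. Put $L=5H$. We may assume that $kL\le N/4$.

**Definition 4** (functions $\Psi_S$ and $Q_I$). For $S\subseteq[m]$ with $|S|\le L$, let $(A_i)_{i\in S}$ be a uniformly random family of disjoint $k$-subsets of $[N]$. For $I\subseteq[m]$, define
$$\Psi_S(B)=\Pr[A_i\subseteq B_i\text{ for all }i\in S],\qquad Q_I(B)=\sum_{S\subseteq I,\ |S|\le L}(-1)^{|S|}\Psi_S(B).$$

A hole lies in at most one $A_i$, so $\square\Psi_S=0$. Therefore
$$\square Q_I=0\quad\text{for every fixed }I\text{ and every square.}\tag{1}$$

For a given pattern $B$, put
$$\beta_i=|B_i|/N,\qquad p_i=\beta_i^k,\qquad q_i=\max(\beta_i,1/2)^k.$$
Write $p(I)=\sum_{i\in I}p_i$ and $q(I)=\sum_{i\in I}q_i$.

If the sets $A_i$ were independent, the untruncated sum would be roughly $\prod_i(1-p_i)$. The next lemma lets us control their dependence. We write $\|X\|_t=(\mathbb E|X|^t)^{1/t}$.

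**Lemma 5.** For each pattern there are complex random variables $X_1,\dots,X_m$ such that $\Psi_S=\mathbb E\prod_{i\in S}X_i$ whenever $|S|\le L$, and $\|X_i-p_i\|_L\le q_i/10$ for all $i$.

*Proof.* Let $w_1,\dots,w_N$ be independent copies of $2e^{\mathrm i\phi}$, where $\phi$ has density $(1+\cos\phi)/2\pi$ on $[0,2\pi]$. Then $\mathbb Ew_j=1$ and $\mathbb Ew_j^t=0$ for all integers $t\ge2$.

Independently, let $u$ be a sum of $N+1$ independent standard exponential variables. It has density $u^Ne^{-u}/N!$, so $\mathbb Eu^{-t}=(N-t)!/N!$ for integers $0\le t\le N$. Set
$$Y_i=\frac1u\sum_{j\in B_i}w_j,\qquad X_i=Y_i^k.$$

Expand $\prod_{i\in S}X_i$. Terms with a repeated hole have expectation zero, and each other term has expectation $(N-k|S|)!/N!$. These other terms correspond to the ways of choosing $k$ ordered holes from each $B_i$, all distinct. Thus the expectation is $\Psi_S$.

For the moment bound, write
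$$Y_i-\beta_i=\frac1u\Big(\sum_{j\in B_i}(w_j-1)-\beta_i(u-N)\Big).$$
Let $1\le t\le N/4$ be an integer. Then $\|1/u\|_{2t}\le2/N$. Both $\sum_{j\in B_i}(w_j-1)$ and $u-N-1$ are sums of at most $N+1$ independent centered variables with uniformly subexponential tails. By the moment form of Bernstein's inequality, their $2t$-norms are $O(\sqrt{Nt}+t)$. Cauchy–Schwarz now gives
$$\|Y_i-\beta_i\|_t\le C_0\sqrt{t/N}$$
for an absolute constant $C_0$.

Since $\beta_i^{k-r}\le2^rq_i$ and $r^{r/2}/r!\le e^r$, the binomial theorem yields
$$\|X_i-p_i\|_L\le\sum_{r=1}^k\binom kr\beta_i^{k-r}\|Y_i-\beta_i\|_{rL}^r\le q_i\sum_{r\ge1}\Big(2eC_0k\sqrt{L/N}\Big)^r.$$
As $k^2L/N\le5c_0$, this is at most $q_i/10$ when $c_0$ is small enough. ∎

By Hölder's inequality, Lemma 5 implies
$$0\le\Psi_S\le\prod_{i\in S}(1.1\,q_i)\qquad\text{for }|S|\le L.\tag{2}$$

**Lemma 6.** For every pattern and every $I\subseteq[m]$, writing $h=q(I)$,
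$$|Q_I|\le e^{-p(I)+0.28h}+\frac{(1.1h)^{L+1}}{(L+1)!}.$$

*Proof.* Substituting $X_i=p_i+\delta_i$ gives
$$Q_I=\sum_{S\subseteq I,\ |S|\le L}(-1)^{|S|}\,\mathbb E\Big[\prod_{i\in S}\delta_i\Big]\,R_S,\qquad R_S=\sum_{\substack{U\subseteq I\setminus S\\|U|\le L-|S|}}(-1)^{|U|}\prod_{i\in U}p_i.$$
Let $s=|S|$. By the Bonferroni inequalities, $R_S$ differs from $\prod_{i\in I\setminus S}(1-p_i)$ by at most $h^{L+1-s}/(L+1-s)!$. That product lies between $0$ and $e^{s-p(I)}$.

By Hölder's inequality and Lemma 5, the sum of $|\mathbb E\prod_{i\in S}\delta_i|$ over all $S\subseteq I$ of size $s$ is at most $(h/10)^s/s!$. Therefore
$$|Q_I|\le\sum_{s=0}^L\frac{(h/10)^s}{s!}\Big(e^{s-p(I)}+\frac{h^{L+1-s}}{(L+1-s)!}\Big).$$
The lemma follows from the exponential series, the binomial theorem and $e/10<0.28$. ∎

### 4.3 Cutting off the sum

**Proposition 2.** Suppose that (i) $m\le2^kH/10$, or (ii) $k\ge3H$. Then $\mathrm{TCS}(m,n)\ge e^{H/2}/8$.

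*Proof.* In case (i), let $I(B)=[m]$. In case (ii), let $I(B)=\{i:\beta_i\ge1/2\}$. Put $h(B)=q(I(B))$. In both cases,
$$p(I(B))\ge h(B)-H/10.\tag{3}$$
Define
$$F(B)=\begin{cases}Q_{I(B)}(B)&\text{if }h(B)\le H,\\0&\text{otherwise.}\end{cases}$$
We check the conditions of Lemma 4 with $\varepsilon=8e^{-H/2}$. For $h\le1.1H$, the bound $L!\ge(L/e)^L$ gives
$$\frac{(1.1h)^{L+1}}{(L+1)!}\le\frac{(1.1h)^L}{L!}\le\Big(\frac{1.21e}5\Big)^{5H}\le e^{-2H}.\tag{4}$$

*Condition 1.* The empty pattern has $h\le H/10$, and $\Psi_S=0$ on it for all $S\neq\emptyset$. So $F=1$ there.

*Condition 2.* Suppose $B_a=[N]$ and $h(B)\le H$. Then $a\in I(B)$, and $\Psi_{S\cup\{a\}}=\Psi_S$ whenever $a\notin S$ and $|S|<L$. These terms cancel in pairs, leaving only sets of size $L$. By (2) and (4), $|F(B)|\le e^{-2H}$.

*Condition 3.* The four values of $h$ on a square differ by at most $2\le H/10$. If all four exceed $H$, then $\square F=0$.

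If some but not all exceed $H$, then all four lie in $[0.9H,1.1H]$. Lemma 6, (3) and (4) show that at each corner
$$|F|\le e^{-0.72\cdot0.9H+0.1H}+e^{-2H}\le2e^{-H/2}.$$
Thus $|\square F|\le\varepsilon$.

Finally, suppose all four values are at most $H$. In case (i), $\square F=0$ by (1). In case (ii), let $I^*=I(B^{00})$. At each corner $B$, the set $I(B)$ consists of $I^*$ and at most two further pigeons. Each further pigeon has $\beta_i<1/2+1/N$, so $q_i\le2^{-k}e^{2k/N}\le2^{1-k}$. Summing (2) over the sets $S$ that contain a further pigeon gives
$$|Q_{I(B)}(B)-Q_{I^*}(B)|\le2\cdot1.1\cdot2^{1-k}e^{1.1H}\le4.4\cdot2^{-3H}e^{1.1H}\le e^{-H/2}.$$
Since $\square Q_{I^*}=0$, we again have $|\square F|\le\varepsilon$. ∎

*Proof of the lower bound in Theorem 2.* Suppose first that $\lambda=\ln(2m/n)$. Take $k=\lceil K\lambda\rceil$ for a large constant $K$, and take $H=\lfloor c_0N/k^2\rfloor$. Then $H=\Omega(n/\lambda^2)=\Omega(n^{1/3})$, so $H\ge20$ for large $n$. Since $\lambda\ge\ln2$, a large enough $K$ ensures
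$$\frac{2^kH}{10}\ge\frac{c_0n2^k}{60k^2}\ge ne^\lambda\ge m.$$
So case (i) of Proposition 2 applies.

If instead $\lambda=n^{1/3}$, take $H=\lfloor(c_0N/9)^{1/3}\rfloor$ and $k=3H$, and apply case (ii). In both cases $\ln\mathrm{TCS}(m,n)\ge H/2-\ln8=\Omega(n/\lambda^2)$. ∎

## 5 Total coefficient size upper bounds

In this section we prove Theorem 3 and the upper bound in Theorem 2.

### 5.1 The functional principle

We start from the usual double counting of occupied positions and divide by its left-hand side.

*Proof of Theorem 3.* Let $y_j=\sum_ix_{ij}$ and $z_i=\sum_jx_{ij}$. Let $\nu=\sum_j\bar x_{[m],\{j\}}$ be the number of empty holes. Every integer $y\ge0$ equals $1+(y-1)^+-\mathbf 1[y=0]$. Applying this to both sides of $\sum_jy_j=\sum_iz_i$ gives
$$m-n+\nu=\sum_j(y_j-1)^+-\sum_i(z_i-1)^++\sum_i\bar x_{\{i\},[n]}.$$
We have $(y_j-1)^+=\sum_{a<a'}x_{aj}x_{a'j}\prod_{i<a}\bar x_{ij}$, and similarly for $(z_i-1)^+$. So the right-hand side is a signed sum of $n\binom m2+m\binom n2+m$ weakenings of the functional principle.

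We obtain a proof by multiplying both sides by
$$\frac1{m-n+\nu}=\int_0^1s^{m-n-1}\prod_j\big(1-(1-s)\bar x_{[m],\{j\}}\big)\,ds.$$
The $T$-norm of this function is at most $\int_0^1s^{m-n-1}(2-s)^n\,ds$.

For $m=n+1$, there are at most $(n+1)n^2$ weakenings and the integral is less than $2^{n+1}/(n+1)$. For $m=2n$, there are $O(n^3)$ weakenings and the integral is at most $2$, because $s(2-s)\le1$. ∎

### 5.2 Divide and conquer

From now on there are no functionality axioms. The next lemma adapts the divide and conquer approach of [PZ24] to groups of pigeons.

**Lemma 7.** Let $J$ be a set of $\ell\ge1$ holes. Let $G_1,\dots,G_{\ell+1}$ be disjoint sets of at most $\gamma$ pigeons each. Then
$$T_{\rm ax}\Big(\prod_{t=1}^{\ell+1}(1-\bar x_{G_t,J})\Big)\le\ell^4\,8^\ell\,\gamma^2.$$

*Proof.* We use induction on $\ell$. For $J=\{j\}$, we have
$$1-\bar x_{G,J}=\sum_{a\in G}x_{aj}\prod_{i\in G,\,i<a}\bar x_{ij},$$
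so the product is a sum of at most $\gamma^2$ weakenings.

For $\ell\ge2$, split $J$ into $J_1$ and $J_2$ of sizes $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$. Expand the product using
$$1-\bar x_{G,J}=(1-\bar x_{G,J_1})+\bar x_{G,J_1}(1-\bar x_{G,J_2}).$$
Each of the $2^{\ell+1}$ terms has at least $|J_1|+1$ factors of the first kind or at least $|J_2|+1$ of the second. Let $s$ be the corresponding size $|J_1|$ or $|J_2|$, and apply the induction hypothesis to $s+1$ of these factors. The other $\ell-s$ factors each have $T$-norm at most $2$.

The total is at most $\max_s2^{2\ell+2s+1}s^4\gamma^2$, so it suffices to check that $2^{2s+1-\ell}\le(\ell/s)^4$. If $s\le\ell/2$, this follows from $2\le16$. If $s=(\ell+1)/2$, then $\ell\ge3$ and it follows from $4\le(3/2)^4$. ∎

**Corollary 1.** $\mathrm{TCS}(n+1,n)\le n^48^n+2^{n+1}$.

*Proof.* Apply Lemma 7 to $f=\prod_i(1-\bar x_{\{i\},[n]})$. The difference $1-f$ is a signed sum of fewer than $2^{n+1}$ weakenings of pigeon axioms. ∎

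### 5.3 Many pigeons

**Proposition 3.** There is a constant $b_0$ such that, for every integer $b$ with $b_0\le b\le n^{1/3}$ and for $m=n(2b^2)^b$,
$$\ln\mathrm{TCS}(m,n)=O(n\ln b/b^2).$$

The proof shows that a dual solution cannot be too good. In $b$ rounds we exclude a shrinking set of pigeons from more and more holes, until we reach a pigeon axiom. This outline follows Buss and Pitassi [BP97]. We control each round by polynomial extrapolation, as in approximate inclusion-exclusion [LN90].

We use two facts from approximation theory.

- **Whitney's inequality** ([Sen87]; see also [GKS02]). Let $\varphi$ be continuous on $[0,1]$. Suppose that $\big|\sum_{t=0}^{d+1}(-1)^t\binom{d+1}t\varphi(\tau+t\delta)\big|\le\omega$ whenever $0\le\tau\le\tau+(d+1)\delta\le1$. Then $\varphi$ is uniformly within $6\omega$ of a polynomial of degree at most $d$.
- **Chebyshev's extremal inequality.** If $p$ has degree at most $d$ and $b\ge2$, then $|p(0)|\le\big(\frac{b+1}{b-1}\big)^d\max_{[b^{-2},1]}|p|\le e^{3d/b}\max_{[b^{-2},1]}|p|$.

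Call two polynomials in $x_{1j},\dots,x_{mj}$ *equivalent* if they agree whenever at most one of these variables is $1$.

**Lemma 8.** For each $j\in[n]$, let $f_j$ and $g_j$ be equivalent polynomials in the variables of hole $j$, with $T(f_j),T(g_j)\le\kappa_j$. Then $T_{\rm ax}(\prod_jf_j-\prod_jg_j)\le nm^2\prod_j\kappa_j$.

*Proof.* The indicator that hole $j$ holds at least two pigeons is a sum of $\binom m2$ weakenings, one for each choice of its first two pigeons. Multiplying $f_j-g_j$ by this indicator does not change it. Hence $T_{\rm ax}(f_j-g_j)\le m^2\kappa_j$. Now replace the factors one at a time. ∎

Let $\varepsilon=1/\mathrm{TCS}(m,n)$, and let $D_0$ be optimal in Proposition 1. Choose a monomial $r_0$ maximizing $|D_0(r_0)|$, and put $D(f)=D_0(r_0f)/D_0(r_0)$. Since $|D_0(r_0)|\ge D_0(1)=1/\varepsilon$, we have
$$D(1)=1,\qquad|D(f)|\le T(f),\qquad|D(f)|\le\varepsilon\,T_{\rm ax}(f).\tag{5}$$

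Set
$$d=\lceil20e^{12}n/b^2\rceil,\qquad\Gamma=\sum_{\ell\le d}\binom n\ell2^\ell,\qquad E=2\cdot40^d\,\Gamma nm^2,\qquad\omega=e^{-4d}+E\varepsilon.$$
For $b_0$ large enough, $b\le n^{1/3}\le d\le n/16$. Also $\Gamma\le(2en/d)^d\le(2eb^2)^d$.

**Definition 5.** For $A\subseteq[m]$ and $\theta\in[0,1]$, let $Z_A(\theta)=\prod_{i\in A}\prod_{j\in[n]}(1-\theta x_{ij})$. For $0\le r\le b$, let $\theta_r=\sin^2(\pi r/2b)$.

Since $1-\theta x=(1-\theta)+\theta\bar x$, we have $T(Z_A(\theta))\le1$.

**Lemma 9.** Fix $0\le r<b$, a set $A\subseteq[m]$, and a polynomial $P$ with $T(P)\le1$. For $R\subseteq A$, put
$$\Phi(R)=D\big(P\,Z_{A\setminus R}(\theta_r)\,Z_R(\theta_{r+1})\big).$$
Let $\varphi(\tau)=\mathbb E\,\Phi(R)$, where $R$ contains each element of $A$ independently with probability $\tau$. Then $\varphi$ is uniformly within $6\omega$ of a polynomial of degree at most $d$ on $[0,1]$.

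*Proof.* Write $\theta=\theta_r$ and $\eta=\theta_{r+1}-\theta_r=\sin\frac\pi{2b}\sin\frac{(2r+1)\pi}{2b}$. If $r=0$, then $\eta\le3/b^2$. If $r\ge1$, then $\sin\frac{\pi r}b\ge\frac2b$, and so
$$\sin\tfrac{(2r+1)\pi}{2b}\le2\sin\tfrac{\pi r}b=4\sqrt{\theta(1-\theta)}.$$
In that case $\eta^2\le40\,\theta(1-\theta)/b^2$.

*Step 1: making each hole affine.* Define
$$c_j^R(s)=\prod_{i\in A\setminus R}(1-\theta x_{ij})\prod_{i\in R}(1-sx_{ij}),\qquad\tilde c_j^R(s)=(1-s)c_j^R(0)+s\,c_j^R(1).$$
For $s\in[0,1]$, these two polynomials are equivalent and have $T$-norm at most $1$. Put $g_R(s)=D(P\prod_j\tilde c_j^R(s))$. Lemma 8 and (5) give
$$|\Phi(R)-g_R(\theta+\eta)|\le nm^2\varepsilon.$$

*Step 2: discarding high-order terms.* Expanding the product shows that the polynomial $g_R$ satisfies $|g_R(s)|\le(|s|+|1-s|)^n$ for all complex $s$.

Consider the circle $|s-\theta|=\rho$, where $\rho=e^6\eta$. If $r=0$, then $|s|+|1-s|\le1+2\rho$ on this circle. If $r\ge1$, we use the inequality $|\alpha+v|\le\alpha+\operatorname{Re}v+|v|^2/(2\alpha)$ with $\alpha=\theta$ and with $\alpha=1-\theta$, obtaining
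$$|s|+|1-s|\le1+\frac{\rho^2}{2\theta(1-\theta)}.$$
In both cases $|g_R|\le e^d$ on the circle. By Cauchy's estimates, the terms of degree greater than $d$ in the Taylor expansion of $g_R(\theta+\eta)$ about $\theta$ have total magnitude at most $e^d\sum_{\ell>d}e^{-6\ell}\le e^{-5d}$.

*Step 3: simplifying the other terms.* The terms of degree at most $d$ are
$$\sum_{|J|\le d}\eta^{|J|}D\Big(P\prod_{j\in J}\big(c_j^R(1)-c_j^R(0)\big)\prod_{j\notin J}\tilde c_j^R(\theta)\Big).$$
Here $c_j^R(1)-c_j^R(0)$ is equivalent to $\bar x_{R,\{j\}}-1$, and both have $T$-norm at most $2$. Also, $\tilde c_j^R(\theta)$ is equivalent to $c_j^R(\theta)$, which does not depend on $R$.

By Lemma 8, making these replacements changes the sum by at most $\Gamma nm^2\varepsilon$. We then multiply out each $\prod_{j\in J}(\bar x_{R,\{j\}}-1)$. This gives polynomials $P_J$, independent of $R$ and with $\sum_JT(P_J)\le\Gamma$, such that for all $R\subseteq A$,
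$$\Big|\Phi(R)-\sum_{|J|\le d}D(P_J\,\bar x_{R,J})\Big|\le e^{-5d}+2\Gamma nm^2\varepsilon.\tag{6}$$

*Step 4: finite differences.* Let $G_0,\dots,G_{d+1}$ be disjoint subsets of $A$. For $U\subseteq[d+1]$, put $R_U=G_0\cup\bigcup_{t\in U}G_t$. Then
$$\sum_U(-1)^{|U|}\bar x_{R_U,J}=\bar x_{G_0,J}\prod_{t=1}^{d+1}(1-\bar x_{G_t,J}).$$
This is zero if $J$ is empty. If $1\le|J|=\ell\le d$, then Lemma 7 and $\ell^4\le5^\ell$ bound its $T_{\rm ax}$-norm by $2^{d-\ell}\ell^48^\ell m^2\le40^dm^2$. Together with (5) and (6), this gives
$$\Big|\sum_U(-1)^{|U|}\Phi(R_U)\Big|\le2^{d+1}\big(e^{-5d}+2\Gamma nm^2\varepsilon\big)+40^d\,\Gamma m^2\varepsilon\le\omega.$$

Now place each element of $A$ independently in $G_0$ with probability $\tau$, in each other $G_t$ with probability $\delta$, and otherwise in no group. Then $\mathbb E\,\Phi(R_U)=\varphi(\tau+|U|\delta)$. Taking expectations gives the hypothesis of Whitney's inequality. ∎

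*Proof of Proposition 3.* Let $M_r=n(2b^2)^{b-r}$ and
$$V_r=\sup\big\{|D(P\,Z_A(\theta_r))|\ :\ T(P)\le1,\ |A|\ge M_r\big\}.$$
Then $V_0\ge D(1)=1$. Also $V_b\le\varepsilon$, because $Z_A(1)$ is a weakening of a pigeon axiom.

Fix $r<b$, take $P$ and $A$ as in the definition of $V_r$, and consider the function $\varphi$ of Lemma 9. For $\tau\ge b^{-2}$, the set $R$ has expected size at least $2M_{r+1}\ge2n$. By the Chernoff bound, $|R|\ge M_{r+1}$ except with probability $e^{-n/4}\le\omega$.

When $|R|\ge M_{r+1}$, we have $|\Phi(R)|\le V_{r+1}$, by absorbing $Z_{A\setminus R}(\theta_r)$ into $P$. In all cases $|\Phi(R)|\le1$. Hence $|\varphi|\le V_{r+1}+\omega$ on $[b^{-2},1]$.

Since $\varphi(0)=D(PZ_A(\theta_r))$, Lemma 9 and Chebyshev's inequality give
$$V_r\le6\omega+e^{3d/b}(V_{r+1}+7\omega)\le e^{3d/b}(V_{r+1}+13\omega).$$
Iterating over the $b$ rounds,
$$1\le e^{3d}(\varepsilon+13b\omega)=13be^{-d}+e^{3d}(1+13bE)\varepsilon.$$
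The first term on the right is at most $1/2$, as $d\ge b\ge b_0$. Thus $1/\varepsilon\le2e^{3d}(1+13bE)$.

Finally, $\ln\Gamma$, $\ln n$ and $\ln m=\ln n+b\ln(2b^2)$ are all $O(d\ln b)$. Therefore $\ln(1/\varepsilon)=O(d\ln b)=O(n\ln b/b^2)$. ∎

*Proof of the upper bound in Theorem 2.* If $\lambda$ is below a sufficiently large constant, use Corollary 1 and monotonicity in $m$. Otherwise, take $b=\lfloor\lambda/(3\ln\lambda)\rfloor$. Then $b_0\le b\le n^{1/3}$ and
$$(2b^2)^b\le\lambda^{2b}\le e^{2\lambda/3}\le e^\lambda/2\le m/n.$$
Proposition 3 and monotonicity give $\ln\mathrm{TCS}(m,n)=O(n\ln^3\lambda/\lambda^2)$. ∎

**Remark 3.** Taking $b=\lfloor n^{1/3}\rfloor$ gives a sharper bound for very large $m$. Once $m\ge n(2b^2)^b$, we have $\Omega(n^{1/3})\le\ln\mathrm{TCS}(m,n)\le O(n^{1/3}\ln n)$.

## 6 Open problems

1. What is the base of the exponent of $\mathrm{TCS}(n+1,n)$? We have shown that it lies between $2$ and $8$.
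2. Can the factor $\ln^3(2+\lambda)$ in Theorem 2 be removed?
3. How does $\mathrm{TCS}_{\rm fun}(m,n)$ pass from exponential to polynomial as $m$ grows from $n+1$ to $2n$?
4. For large $m$, are there Nullstellensatz proofs with $\exp(\tilde O(n^{1/3}))$ monomials?
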